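\documentclass[12pt,reqno]{amsart}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\newtheorem{Remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\rom}{\rho_-}
\newcommand{\rop}{\rho_+}
\newcommand{\ros}{\rho_\sharp}
\newcommand{\rot}{\hat\rho_+}
\newcommand{\rob}{\hat\rho_-}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pt}{\partial_t}
\newcommand{\pF}{\partial F}
\newcommand{\oo}{\infty}
\newcommand{\oT}{\overline T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
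\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title[Well-posedness and asymptotics for an oxide layer model]{A one dimensional free boundary model for an oxide layer with a monotone exchange law.\\ Well-posedness, extinction threshold and long time behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the corrosion model for which Merlet, Venel and Zurek constructed weak solutions, maximal in time, from positive Lipschitz data and with a Signorini condition at the fixed interface. We prove that the problem is well posed for a general maximal monotone law at this interface and for any finite measure as initial density. The solution is classical at positive times, and weak solutions are unique. Two comparisons between the parameters decide whether the oxide layer vanishes in finite time, converges exponentially to an equilibrium, or grows like $\sqrt t$, whatever the data. We find the asymptotics in each case. For the Signorini condition, we show that a growing layer obeys a linear--parabolic law up to an error $O(t^{-1/2})$, and we identify all its constants.
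\end{abstract}

\maketitle
\tableofcontents

\subsection*{Index of Notation}
\begin{itemize}
\item[] \makebox[6.5em][l]{$F,\rom,\rop$} Exchange potential and the ends of its zero set, see~\eqref{P.d}.
\item[] \makebox[6.5em][l]{$h,\ell$} Equation~\eqref{hl}. Here $h(r)=r(r-\ros)/\lambda$ and $\ell=\lambda/\ros$.
\item[] \makebox[6.5em][l]{$U,M,E$} Equation~\eqref{UME}. Cumulated mass, total mass, augmented first moment.
\item[] \makebox[6.5em][l]{$D_{t_1,t_2},H^{2,1}$} Subsection~\ref{s.main}. Space-time domain and parabolic Sobolev space.
\item[] \makebox[6.5em][l]{$\alpha,Q,P,\Phi$} Equations~\eqref{alpha} and~\eqref{QPPhi}. Similarity profiles.
\item[] \makebox[6.5em][l]{$\preceq$} Equation~\eqref{order}. The order preserved by the evolution.
\item[] \makebox[6.5em][l]{$W,Y_\mu,s_\mu,\Theta$} Subsection~\ref{s.barriers}. Self-similar barriers and their defect.
\item[] \makebox[6.5em][l]{$\bar\rho,G$} Equation~\eqref{rhobarG}. Self-similar density and heat kernel.
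\end{itemize}

\section{Introduction}

The steel canisters designed for the deep storage of nuclear waste corrode behind a thin layer of oxide, whose width has to be predicted over very long times. The reference description is the Diffusion Poisson Coupled Model (DPCM) of Bataillon \textit{et al.}~\cite{BBC10}, a drift-diffusion system on an interval with moving ends. No well-posedness theory is available for it. The existence results for such systems, for instance~\cite{CCMRV}, keep the interfaces fixed.

To isolate the effect of a moving interface, Merlet, Venel and Zurek~\cite{MVZ} introduced a model with one diffusing species, a kinetic law at the oxide/metal interface and a two-sided Signorini condition at the solution/oxide interface. For positive Lipschitz initial densities they constructed, by a minimizing movement scheme, a weak solution which persists as long as the layer has positive width. They did not address uniqueness, regularity or long time behaviour, and they discussed only formally whether the layer disappears. We know of no later progress on these questions. The closest recent work, by Canc\`es, Chainais-Hillairet and Dupouy~\cite{CCD}, concerns a variant with a linear Robin condition and a dissolving outer interface. There, weak solutions are obtained as limits of a finite volume scheme and the long time behaviour is observed numerically.

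The same conditions at the free boundary occur in older problems. Portegies and Peletier~\cite{PP10} proved well-posedness when both ends are free and the mass is conserved, by means of a contraction in the Wasserstein distance. With a Dirichlet condition at the fixed end and an advancing front issued from the origin, one finds the model of Astarita and Sarti~\cite{AS78} for a solvent entering a glassy polymer, which is well posed by the work of Fasano, Meyer and Primicerio~\cite{FMP86}. Large time expansions for that problem were derived formally in~\cite{CE88,EK00,MO12}, and a related problem with a Robin condition is studied in~\cite{KAM}. For the classical Stefan condition, monotone graphs and obstacles at the fixed end were treated by Yotsutani~\cite{Yo82,Yo83} and Kenmochi~\cite{Ke84}. The present model combines a front that can move in both directions with a multivalued exchange of mass, and it is not covered by these works.

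Our purpose is to give a complete qualitative theory of the model of~\cite{MVZ}. We do so for the general exchange law that is proposed in~\cite[Section~1.1]{MVZ} before the Signorini condition is singled out.

\subsection{Presentation of the model}

At time $t$ the oxide occupies $[0,X(t)]$ and contains oxygen with density $\rho(x,t)$. The unknowns $(\rho,X)$ satisfy
\begin{subequations}\label{P}
\begin{align}
\pt\rho-\px^2\rho&=0&&\text{for }0<x<X(t),\label{P.a}\\
\px\rho+\dot X\rho&=0&&\text{at }x=X(t),\label{P.b}\\
\lambda\dot X&=\rho-\ros&&\text{at }x=X(t),\label{P.c}\\
\px\rho&\in\pF(\rho)&&\text{at }x=0.\label{P.d}
\end{align}
\end{subequations}
The constants $\lambda,\ros$ are positive, and $F\ge0$ is a convex function which vanishes exactly on an interval $[\rom,\rop]$. We speak of the \emph{Signorini law} when $F=+\oo$ outside $[\rom,\rop]$. This is the case studied in~\cite{MVZ}, and it reduces to a Dirichlet condition when $\rom=\rop$. Linear and nonlinear Robin conditions correspond to finite $F$. By monotonicity of $\pF$, every $p\in\pF(r)$ satisfies
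\be\label{sign}
r<\rom\Rightarrow p<0,\qquad r<\rop\Rightarrow p\le0,\qquad r>\rom\Rightarrow p\ge0,\qquad r>\rop\Rightarrow p>0.
\ee
We set
\be\label{hl}
h(r):=\frac{r(r-\ros)}\lambda,\qquad\ell:=\frac\lambda\ros,
\ee
so that~\eqref{P.b} and~\eqref{P.c} give $\px\rho=-h(\rho)$ at $x=X(t)$.

\subsection{Evolution of the mass and of the first moment}

We extend $\rho$ by $0$ for $x>X(t)$ and define
\be\label{UME}
U(x,t):=\int_x^{\oo}\rho(y,t)\,dy,\qquad M(t):=U(0,t),\qquad E(t):=\lambda X(t)+\int_0^{\oo}x\rho(x,t)\,dx.
\ee
Equations~\eqref{P.a} and~\eqref{P.b} imply
\be\label{eqU}
\pt U=\px^2U=-\px\rho\quad\text{for }0<x<X(t),\qquad U(X(t),t)=0,\qquad\dot M(t)=-\px\rho(0,t).
\ee
For $\vhi\in C^2(\R_+)$ with $\vhi(0)=0$, two integrations by parts give
\be\label{testphi}
\frac d{dt}\int_0^X\rho\vhi\,dx=\int_0^X\rho\vhi''\,dx+\rho(0,t)\vhi'(0)-\rho(X,t)\vhi'(X).
\ee
With $\vhi(x)=x$ and~\eqref{P.c}, this becomes
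\be\label{dotE}
\dot E(t)=\rho(0,t)-\ros.
\ee
This identity suggests that the position of $\ros$ relative to $[\rom,\rop]$ decides the fate of the layer.

\subsection{Notion of solution and main results}\label{s.main}

Let $D_{t_1,t_2}:=\{(x,t):t_1<t<t_2,\ 0<x<X(t)\}$. We write $w\in H^{2,1}(\Omega)$ when $w,\px w,\px^2w,\pt w\in L^2(\Omega)$.

\begin{defini}\label{def.sol}
A pair $(\rho,X)$ is a \emph{solution} on $(0,T)$ if the following conditions hold.
\begin{enumerate}[(a)]
\item $X:(0,T)\to(0,+\oo)$ is locally Lipschitz continuous.
\item $\rho\ge0$, and $\rho\in H^{2,1}(D_{t_1,t_2})$ whenever $0<t_1<t_2<T$.
\item Equation~\eqref{P.a} holds almost everywhere, and~\eqref{P.b}--\eqref{P.d} hold for almost every $t$.
\end{enumerate}
It has \emph{initial data} $(\rho^0,X^0)$ if $(\rho(t),X(t))$ converges weakly to $(\rho^0,X^0)$ as $t\downarrow0$. By this we mean that $X(t)\to X^0$ and $\int\rho(t)\vhi\,dx\to\int\vhi\,d\rho^0$ for every $\vhi\in C(\R_+)$.
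\end{defini}

\begin{theo}[Well-posedness and extinction threshold]\label{th.1}
Assume the following.
\begin{itemize}
\item[(H1)] $\lambda,\ros>0$, the function $F:\R\to[0,+\oo]$ is convex and lower semicontinuous, and $\{F=0\}=[\rom,\rop]$ with $0<\rom\le\rop<+\oo$.
\item[(H2)] $X^0\ge0$, and $\rho^0$ is a finite nonnegative Borel measure on $(0,X^0]$.
\end{itemize}
If $X^0=0$ and $\ros\ge\rom$, no solution has initial data $(\rho^0,X^0)$. In all the other cases there are $\oT\in(0,+\oo]$ and a solution $(\rho,X)$ on $(0,\oT)$ with these data, of which every solution with these data is a restriction. Moreover:
\begin{enumerate}[(a)]
\item $\oT<+\oo$ if and only if $\ros>\rop$. In that case $X(t)\le(\oT-t)/\ell$.
\item $X\in C^\oo(0,\oT)$. The density is positive for $0\le x\le X(t)$ and of class $C^\oo$ for $0<x\le X(t)$. For $0<t_1<t_2<\oT$, the function $\pt\rho=\px^2\rho$ is bounded on $D_{t_1,t_2}$ and $\px\rho$ is continuous on its closure. Conditions~\eqref{P.b}--\eqref{P.d} hold for every $t\in(0,\oT)$.
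\item Let $0\le\rob\le\min(\ros,\rop)$ and $\rot\ge\max(\ros,\rom)$. If $\rho^0$ is a function on $(0,X^0]$ with values in $[\rob,\rot]$, then $\rob\le\rho\le\rot$ in $D_{0,\oT}$.
\item Let $X^0>0$, and let data $(\rho^0_n,X^0_n)$ satisfying (H2) converge weakly to $(\rho^0,X^0)$. Then $\liminf\oT_n\ge\oT$, and $X_n(t)\to X(t)$, $\rho_n(yX_n(t),t)\to\rho(yX(t),t)$ locally uniformly for $(y,t)\in[0,1]\times(0,\oT)$.
\item For the Signorini law, every weak solution in the sense of~\cite[Definition~1.1]{MVZ} with these data is a restriction of $(\rho,X)$.
\end{enumerate}
\end{theo}

To describe the growth of the layer we need Neumann's similarity profile. For $r>\ros$, let $\alpha=\alpha(r)$ be the unique positive root of
\be\label{alpha}
2\alpha e^{\alpha^2}\int_0^\alpha e^{-\xi^2}\,d\xi=\frac{r-\ros}\ros,
\ee
and set
\be\label{QPPhi}
Q(\xi):=2\alpha\ros e^{\alpha^2-\xi^2},\qquad P(\xi):=\ros+\int_\xi^\alpha Q,\qquad\Phi(\xi):=\int_\xi^\alpha P.
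\ee
Thus $P(0)=r$ and $P(\alpha)=\ros$. Unless otherwise stated, $r=\rom$.

\begin{theo}[Trichotomy]\label{th.2}
Let $(\rho,X)$ be the solution given by Theorem~\ref{th.1}.
\begin{enumerate}[(a)]
\item If $\ros>\rop$, there is $r_*\in[\rop,\ros)$ with $-h(r_*)\in\pF(r_*)$ such that, as $t\uparrow\oT$,
\[
\max_{[0,X(t)]}|\rho(t)-r_*|\to0,\qquad X(t)\sim\frac{\ros-r_*}\lambda\,(\oT-t).
\]
\item If $\rom\le\ros\le\rop$, there is $X_\oo>0$ such that
\be\label{rate}
|X(t)-X_\oo|+\max_{[0,X(t)]}|\rho(t)-\ros|=O\big(e^{-k^2t}\big),
\ee
where $k$ is the smallest positive root of $k\ell\tan(kX_\oo)=1$. When $\rom<\rop$, this rate is attained by some solutions.
\item If $\ros<\rom$, then as $t\to+\oo$,
\[
X(t)\sim2\alpha\sqrt t,\qquad\max_{0\le x\le X(t)}\Big|\rho(x,t)-P\Big(\frac x{2\sqrt t}\Big)\Big|\to0.
\]
\end{enumerate}
\end{theo}

\begin{theo}[Precise laws in the Signorini case]\label{th.3}
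Assume in addition that the exchange law is the Signorini law, and let $E^0:=\lambda X^0+\int x\,d\rho^0$.
\begin{enumerate}[(a)]
\item If $\ros>\rop$, then $E^0/(\ros-\rom)\le\oT\le E^0/(\ros-\rop)$. For $t$ close to $\oT$ we have $\rho(0,t)=\rop$ and
\[
\lambda X(t)+\frac\rop2X(t)^2=(\ros-\rop)(\oT-t)+O\big((\oT-t)^3\big).
\]
\item If $\rom=\ros=\rop$, then $\lambda X_\oo+\ros X_\oo^2/2=E^0$, and~\eqref{rate} holds with $k$ the smallest positive root of $\tan(kX_\oo)=-k\ell$. This rate is attained by some solutions.
\item If $\ros<\rom$, then $\rho(0,t)=\rom$ for all large $t$, and
\be\label{DG}
\big(X(t)+\ell\big)^2=4\alpha^2(t+t_*)+O\big(t^{-1/2}\big),\qquad\max_{0\le x\le X(t)}\Big|\rho(x,t)-P\Big(\frac x{2\sqrt t}\Big)\Big|=O\big(t^{-1}\big),
\ee
where
\be\label{tstar}
t_*=\frac1{\rom-\ros}\Big(E^0+\frac{\rom\ell^2}2+\int_0^\oo\big(\rho(0,t)-\rom\big)\,dt\Big).
\ee
\end{enumerate}
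\end{theo}

\subsection{Discussion of the results}

In~\cite[Section~1.4]{MVZ} it is argued formally that suitably small layers disappear when $\ros>\rop$, and it is expected that none does when $\ros<\rop$. Theorem~\ref{th.1}(a) proves both statements, removes the smallness condition and settles the case of equality. The other threshold has a symmetric meaning: a layer can be born from $X^0=0$ exactly when $\ros<\rom$.

Theorem~\ref{th.1} contains~\cite[Theorem~1.2]{MVZ}, which we do not use. Indeed, for the data considered there, Proposition~\ref{p.gal} below shows that $\rho\in H^{2,1}(D_{0,t})$ for $t<\oT$. The computations of~\cite[Sections~1.2 and~1.3]{MVZ} are then legitimate. They show that $(\rho,X)$ is a weak solution and that the Gibbs energy satisfies the dissipation identity which is derived formally in that paper. By~(e), the scheme of~\cite{MVZ} has only one possible limit. The bound on $\pt\rho$ in~(b) cannot be improved to continuity, see Remark~\ref{r.opt}.

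Formula~\eqref{DG} has the form of the linear--parabolic law $X^2+AX=B(t+t_0)$, which Deal and Grove~\cite{DG65} obtained in the quasi-stationary approximation. Here it is proved for the full diffusion problem and for all data. The integral in~\eqref{tstar} vanishes if $\rom=\rop$, if $\rho^0\le\rom$ or if $X^0=0$, by Theorem~\ref{th.1}(c). In these cases $t_*$ is an explicit function of the data.

For general $F$ we identify only the leading term in cases~(a) and~(c) of Theorem~\ref{th.2}. We prove nothing about the dissolving layer of~\cite{CCD} or about the full DPCM.

\subsection{Outline of the proofs}

The cumulated mass $U$ solves a problem of Stefan type; this is pointed out in~\cite[Section~1.7]{PP10}, where the remark is credited to V\'azquez. We show that the order of the functions $U$ is preserved by~\eqref{P}. At the front we use an $L^1$ inequality of the kind that is standard for degenerate parabolic equations, see~\cite{Ca99}. At $x=0$, condition~\eqref{P.d} becomes a dynamic boundary condition for $U$, for which this inequality has no sign but a pointwise maximum principle holds. A weight $x$ and interior smoothing allow us to combine the two arguments. This is done in Section~\ref{S2}, and it gives uniqueness and the thresholds.

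In Section~\ref{S3} we construct solutions by a Galerkin method, and we reach measure data through an estimate of Bernstein type. Section~\ref{S4} deals with the asymptotics. The law~\eqref{DG} comes from a maximum principle for the \emph{second} primitive of $\rho$, whose value at $x=0$ is known from~\eqref{dotE}.

\subsection{Notation and conventions}

Hypothesis (H1) is in force throughout. We write $a_+=\max(a,0)$, $\rho(t)=\rho(\cdot,t)$ and $M^0=\rho^0((0,X^0])$. A function is \emph{caloric} if it solves the heat equation. The change of variable $y=x/X(t)$ maps $H^{2,1}(D_{t_1,t_2})$ onto $H^{2,1}((0,1)\times(t_1,t_2))$. The latter space embeds continuously in $C([t_1,t_2];H^1(0,1))$ and compactly in $C([0,1]\times[t_1,t_2])$. The letters $c$ and $C$ denote positive constants that may change from line to line. We use the strong maximum principle and Hopf's lemma freely.

\section{Regularity of the solutions and comparison principle}\label{S2}

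We begin with some linear tools. We then prove that solutions are classical and that the weak solutions of~\cite{MVZ} are solutions in our sense. The comparison principle is established in Subsection~\ref{s.comp} and applied to explicit barriers in Subsection~\ref{s.barriers}.

\subsection{Maximum principles}

Let $Y:[t_1,t_2]\to(0,+\oo)$ be Lipschitz continuous and let $\Omega:=\{t_1<t<t_2,\ 0<x<Y(t)\}$.

\begin{lem}\label{l.mp}
Let $Z\in H^{2,1}(\Omega)$ satisfy $\pt Z\le\px^2Z$ and $Z(t_1)\le0$. Assume that, for almost every $t$,
\[
Z(0,t)>0\ \Rightarrow\ \px Z(0,t)\ge0,\qquad Z(Y(t),t)>0\ \Rightarrow\ \px Z(Y(t),t)\le0.
\]
Then $Z\le0$ in $\Omega$.
\end{lem}

\begin{proof}
Multiplying by $Z_+$ and using the trace inequality $w(Y)^2\le\eps\int(\px w)^2+C_\eps\int w^2$, we get
\[
\frac d{dt}\int_0^YZ_+^2\le-2\int_0^Y(\px Z_+)^2+|\dot Y|\,Z_+(Y,t)^2\le C\int_0^YZ_+^2.
\]
Gronwall's lemma concludes.
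\end{proof}

\begin{lem}\label{l.dyn}
Let $V\in C(\overline\Omega)$ be caloric in $\Omega$, with $\pt V$ and $\px V$ continuous up to $x=0$ for $t_1<t\le t_2$. Assume that $\pt V(0,t)>0$ implies $\px V(0,t)\ge0$. Then $V$ attains its maximum on $\{t=t_1\}\cup\{x=Y(t)\}$.
\end{lem}

\begin{proof}
The function $V+\eps(x-t)$ is a strict subsolution, so its maximum is attained on the parabolic boundary. At a maximum point $(0,t)$ with $t>t_1$ we would have $\pt V\ge\eps$ and $\px V\le-\eps$, which is excluded. Let $\eps\downarrow0$.
\end{proof}

We also use the local maximum principle, see~\cite[Chapters~VI and~VII]{Li96}. If $Z\ge0$ is bounded, satisfies $\pt Z\le\px^2Z$ in the sense of distributions in $K=(x-a,x+a)\times(t-a^2,t)$, and is continuous at $(x,t)$, then
\be\label{locmax}
Z(x,t)\le Ca^{-3}\iint_KZ.
\ee

\subsection{Regularity}

\begin{lem}\label{l.front}
Let $X$ be positive and Lipschitz continuous on $[t_1,t_2]$. Let $U\in H^{2,1}(D_{t_1,t_2})$ be caloric, with $\px U$ bounded. Assume that $U=0$ and $\lambda\dot X=-\px U-\ros$ at $x=X(t)$ for almost every $t$. Then $X$ and $U$ are of class $C^\oo$ for $t_1<t<t_2$, $0<x\le X(t)$.
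\end{lem}

\begin{proof}
For small $y\le0$, the function $V(y,t):=U(X(t)+y,t)$ satisfies
\[
\pt V-\py^2V=\dot X\,\py V,\qquad V(0,t)=0,\qquad\lambda\dot X=-\py V(0,t)-\ros.
\]
We use the local boundary regularity for the Dirichlet problem for the heat equation~\cite[Chapter~IV]{LSU}. A right hand side in $L^q$, $1<q<\oo$, gives $\pt V,\py^2V\in L^q$. A right hand side in $C^{\sigma,\sigma/2}$, with $\sigma>0$ not an integer, gives $V\in C^{\sigma+2,\sigma/2+1}$.

Here the right hand side is bounded, so $\py V\in C^{1/2,1/4}$ locally. If $\py V\in C^{\sigma,\sigma/2}$, then $\dot X\in C^{\sigma/2}$, so the right hand side is in $C^{\sigma,\sigma/2}$ and $\py V\in C^{\sigma+1,(\sigma+1)/2}$. The lemma follows by induction.
\end{proof}

\begin{prop}\label{p.reg}
Every solution on $(0,T)$ has the properties listed in Theorem~\ref{th.1}(b), with $T$ in place of $\oT$.
\end{prop}

\begin{proof}
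\textit{Step 1. Regularity.} By~\eqref{eqU}, Lemma~\ref{l.front} applies and gives the smoothness away from $x=0$. Near $x=0$, let $z(x,t):=\rho(x,t+\eps)-\rho(x,t)$. The monotonicity of $\pF$ gives $z\,\px z\ge0$ at $x=0$ for almost every $t$. Hence the even extension of $z^2$ is a subsolution of the heat equation across $x=0$. Since $\pt\rho\in L^2$, estimate~\eqref{locmax} yields $z^2\le C\eps^2$ locally uniformly. Thus $\pt\rho=\px^2\rho$ is locally bounded up to $x=0$. As $\rho$ is continuous and $\px\rho$ is Lipschitz in $x$, locally uniformly in $t$, the function $\px\rho$ is continuous. The graph of $\pF$ is closed, so~\eqref{P.d} holds for every $t$.

\step{Step 2. Positivity.} If $\rho(0,t)=0$, then $\px\rho(0,t)<0$ by~\eqref{sign}, which contradicts $\rho\ge0$. So $\rho(0,t)>0$ for every $t$, and $\rho>0$ in the interior by the strong maximum principle. If $\rho(X(t),t)=0$, then $\px\rho(X(t),t)=-h(0)=0$, which contradicts Hopf's lemma.
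\end{proof}

\subsection{The weak solutions of Merlet, Venel and Zurek}

Consider the Signorini law. We list the properties of a weak solution on $(0,T')$, in the sense of~\cite[Definition~1.1]{MVZ}, that we need. Let $T<T'$.
\begin{enumerate}[(W1)]
\item $X$ is positive and Lipschitz continuous on $[0,T]$, and $X(0)=X^0$. The function $\rho\ge0$ is bounded and vanishes for $x>X(t)$, and $\px\rho\in L^2(D_{0,T})$.\footnote{This is the meaning of the condition $\rho'\in L^2(D_T)$ in~\cite{MVZ}: the limit constructed there satisfies $\rho'=(\px\rho)_{|D_T}$, and the definition involves the traces of $\rho$.} Equation~\eqref{P.c} holds for almost every $t$.
\item $\iint_{D_{0,T}}(\px\rho\,\px\vhi-\rho\,\pt\vhi)=\int\rho^0\vhi(\cdot,0)$ for every $\vhi\in C_c^\oo((0,\oo)\times[0,T))$.
\item $\rho(0,t)\in[\rom,\rop]$ for almost every $t$. Moreover, let $X_*=\min_{[0,T]}X$, let $\chi$ be a smooth cut-off function equal to $1$ on $[0,X_*/2)$ and supported in $[0,3X_*/4)$, and set $w=\chi\rho$, $g=-\chi''\rho-2\chi'\px\rho$. Then
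\be\label{VI}
\int_0^T\!\!\int_0^{X_*}\Big[-\frac{\dot\phi}2(w-\eta)^2+\phi\,(\pt\eta-g)(w-\eta)+\phi\,\px w\,\px(w-\eta)\Big]\le\frac{\phi(0)}2\|\chi\rho^0-\eta(0)\|_{L^2}^2
\ee
for all nonnegative $\phi\in C_c^\oo([0,T))$ and all smooth $\eta$ with $\eta(0,t)\in[\rom,\rop]$ on the support of $\phi$.
\end{enumerate}
Inequality~\eqref{VI} is the variational inequality of~\cite{MVZ}, to which we have added the identity
\[
-\iint\Big(\frac{\dot\phi}2\eta^2+\phi\,\eta\,\pt\eta\Big)=\frac{\phi(0)}2\int\eta(0)^2.
\]

\begin{prop}\label{p.weak}
Such a weak solution is a solution in the sense of Definition~\ref{def.sol}, with initial data $(\rho^0,X^0)$.
\end{prop}

\begin{proof}
\textit{Step 1. The front and the initial data.} By (W2), the distribution $\pt U+\mathbf 1_{D_{0,T}}\px\rho$ does not depend on $x$. It vanishes for large $x$, hence everywhere. So $U\in H^{2,1}(D_{0,T})$ is caloric, and Lemma~\ref{l.front} applies. Differentiating $U(X(t),t)=0$ gives~\eqref{P.b}. By (W2) again, $\int\rho(t)\vhi\to\int\rho^0\vhi$ for $\vhi\in C_c^\oo(0,\oo)$. This extends to $\vhi\in C(\R_+)$ because $\rho$ and $X$ are bounded.

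\step{Step 2. The fixed interface.} The functional $J(v)=\frac12\int_0^{X_*}(\px v)^2+F(v(0))$ is convex, lower semicontinuous and densely defined on $L^2(0,X_*)$, and $g\in L^2$. By~\cite[Theorem~3.6]{Br73}, for each $v^0\in L^2$ there is a unique $v\in C([0,T];L^2)$ with $\sqrt t\,\pt v\in L^2$ and
\[
\pt v-\px^2v=g,\qquad\px v(0,t)\in\pF(v(0,t)),\qquad\px v(X_*,t)=0,\qquad v(0)=v^0.
\]
The map $v^0\mapsto v(t)$ is nonexpansive in $L^2$, and $\pt v\in L^2$ if $J(v^0)<\oo$.

Assume $J(v^0)<\oo$. Then $v$ is a limit in $H^1((0,X_*)\times(0,T))$ of admissible functions $\eta$. To see this, mollify in $t$, which preserves the constraint, and then approximate $v(x,t)-v(0,t)$ by smooth functions vanishing at $x=0$. So we may take $\eta=v$ in~\eqref{VI}. Since $w(0,t)\in[\rom,\rop]$, we have $\px v\,(w-v)\le0$ at $x=0$, and therefore
\[
\int_0^{X_*}\big[\px^2v\,(w-v)+\px w\,\px(w-v)\big]\ge0.
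\]
Letting $\phi$ approach $\mathbf 1_{[0,t]}$, we obtain $\|w(t)-v(t)\|_{L^2}\le\|\chi\rho^0-v^0\|_{L^2}$ for almost every $t$. Now let $v^0\to\chi\rho^0$. We find that $w$ is the function $v$ issued from $\chi\rho^0$. Hence $\rho$ is of class $H^{2,1}$ near $x=0$ for positive times, and~\eqref{P.d} holds.
\end{proof}

\subsection{The comparison principle}\label{s.comp}

For two states, with cumulated masses $U_i(x)=\rho_i((x,\oo))$, we write
\be\label{order}
(\rho_1,X_1)\preceq(\rho_2,X_2)\quad\iff\quad X_1\le X_2\ \text{ and }\ U_1\le U_2.
\ee
We shall use the following two observations.
\begin{enumerate}[(O1)]
\item If $\rho_2>0$ on $[0,X_2]$, every state with small enough width and mass lies below $(\rho_2,X_2)$. It suffices that $X_1\le X_2/2$ and $M_1\le U_2(X_2/2)$.
\item If $\rho_2\ge r>0$ on $[0,X_2]$ and $X_2\ge X_1+M_1/r$, then $(\rho_1,X_1)\preceq(\rho_2,X_2)$.
\end{enumerate}

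\begin{defini}
Let $(\rho,X)$ satisfy~\eqref{P.a} and~\eqref{P.b}, with the regularity and positivity stated in Theorem~\ref{th.1}(b). It is a \emph{subsolution} if for every $t$ there are $r\in\R$ and $p\in\pF(r)$ such that
\[
\lambda\dot X(t)\le\rho(X(t),t)-\ros,\qquad\rho(0,t)\le r,\qquad\px\rho(0,t)\ge p.
\]
It is a \emph{supersolution} if the same holds with the three inequalities reversed.
\end{defini}

By Proposition~\ref{p.reg}, a solution is both a subsolution and a supersolution.

\begin{theo}\label{th.comp}
Let $(\rho_1,X_1)$ be a subsolution and $(\rho_2,X_2)$ a supersolution on $(0,T)$. Assume that they have initial data which satisfy (H2), $X_1^0>0$ and $(\rho_1^0,X_1^0)\preceq(\rho_2^0,X_2^0)$. Then $(\rho_1(t),X_1(t))\preceq(\rho_2(t),X_2(t))$ for $0<t<T$.
\end{theo}

\begin{proof}
The function $V:=U_1-U_2$ is locally Lipschitz on $\R_+\times(0,T)$. Set
\[
N(t):=\int_0^\oo xV_+(x,t)\,dx+\frac\lambda2\big(X_1(t)^2-X_2(t)^2\big)_+.
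\]
As $t\downarrow0$, the $U_i(t)$ are bounded and converge almost everywhere to $U_i^0$. Hence $N(t)\to0$. We must show that $N\equiv0$.

\step{Step 1. For almost every $t$ we have $\dot N(t)\le V_+(0,t)$.} The derivative of the first term of $N$ is $\int_{\{V>0\}}x\,\pt V\,dx$. The set $\{V(t)>0\}$ is contained in $[0,X_1)$. Let $a<b$ be the ends of one of its components. Then $V(b)=0$, $\px V(b^-)\le0$ and $a\,\px V(a^+)\ge0$, and $V(a)=0$ unless $a=0$. If $X_2\notin(a,b)$, equation~\eqref{eqU} gives
\be\label{component}
\int_a^bx\,\pt V\,dx=\big[x\,\px V-V\big]_{a^+}^{b^-}\le V(a).
\ee

\noindent\textit{Case 1, $X_1(t)\le X_2(t)$.} Inequality~\eqref{component} holds for all the components. The derivative of the second term of $N$ vanishes at almost every such time. The claim follows by summation.

\noindent\textit{Case 2, $X_1(t)>X_2(t)$.} Since $\rho_1>0$, one component has $a<X_2<b=X_1$. On it, $\px V$ jumps by $-\rho_2(X_2)$ at $X_2$, and $\px V(b^-)=-\rho_1(X_1)$. Its contribution is therefore at most $V(a)-X_1\rho_1(X_1)+X_2\rho_2(X_2)$. The derivative of the second term of $N$ is at most $X_1(\rho_1(X_1)-\ros)-X_2(\rho_2(X_2)-\ros)$. Summing, we get $\dot N\le V_+(0,t)-\ros(X_1-X_2)$.

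\step{Step 2. An interior bound.} Fix $T_1<T$ and $a>0$ such that $X_1,X_2\ge2a$ on $(0,T_1]$. On $(0,2a)\times(0,T_1]$ the function $V$ is bounded and caloric, and $V_+(t)\to0$ in $L^1$ as $t\downarrow0$. So $V_+$, extended by $0$ for $t\le0$, is a subsolution. By~\eqref{locmax}, for each $\delta\in(0,a]$,
\be\label{interior}
V_+(x,t)\le C_\delta\int_0^tN\qquad\text{for }\delta\le x\le a,\ 0<t\le T_1.
\ee
For $x\le\delta$ we have $V(x,t)\le M_1(t)-U_2(\delta,t)$. If $\delta$ is not an atom of $\rho_2^0$, the right hand side tends to $M_1^0-U_2^0(\delta)\le\rho_2^0((0,\delta])$ as $t\downarrow0$. Since $\delta$ is arbitrarily small, we conclude that $\max_{[0,a]}V_+(t)\to0$ as $t\downarrow0$.

\step{Step 3. Conclusion.} Let $p_i\in\pF(r_i)$ be given by the definition of sub- and supersolutions. If $\pt V(0,t)>0$, then $p_1\le\px\rho_1(0,t)<\px\rho_2(0,t)\le p_2$. By monotonicity $r_1\le r_2$, whence $\px V(0,t)=\rho_2(0,t)-\rho_1(0,t)\ge0$. We may thus apply Lemma~\ref{l.dyn} on $(0,a)\times(s,t)$ and let $s\downarrow0$. With~\eqref{interior}, this gives $V_+(0,t)\le C_a\int_0^tN$. By Step~1, $N(t)\le C_aT_1\int_0^tN$ on $(0,T_1]$, and so $N\equiv0$.
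\end{proof}

In particular, solutions are unique when $X^0>0$.

\subsection{Explicit subsolutions and supersolutions}\label{s.barriers}

Given $r\in\R$, let $r'$ minimize $s\mapsto F(s)+(s-r)^2/2$, so that $r-r'\in\pF(r')$. Setting $\kappa=|r-r'|$, we deduce from~\eqref{sign} that
\be\label{kappa}
r<\rom\ \Rightarrow\ r'>r\text{ and }-\kappa\in\pF(r'),\qquad r>\rop\ \Rightarrow\ r'<r\text{ and }\kappa\in\pF(r'),
\ee
with $\kappa>0$ in both cases.

Now let $r>\ros$ and consider the profiles~\eqref{QPPhi}. We have
\be\label{idQ}
Q=2(\Phi+\xi P),
\ee
because both sides agree at $\xi=\alpha$ and have derivative $-2\xi Q$. It follows that
\[
W(x,s):=2\sqrt s\,\Phi\Big(\frac x{2\sqrt s}\Big)
\]
is caloric, with $\px W=-P$ and $\partial_sW=Q/(2\sqrt s)$. For $\mu\ge0$ and $s>s_\mu:=(\mu/2\Phi(0))^2$, define $Y_\mu(s)\in(0,2\alpha\sqrt s\,]$ by $W(Y_\mu(s),s)=\mu$. The pair
\be\label{selfsim}
\Big(P\Big(\frac{\cdot}{2\sqrt s}\Big),\,Y_\mu(s)\Big)
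\ee
has cumulated mass $(W-\mu)_+$ on $[0,Y_\mu(s)]$. It satisfies~\eqref{P.a} and~\eqref{P.b}, since $\dot Y_\mu=Q/(2\sqrt sP)$. Note that $Y_0(s)=2\alpha\sqrt s$, that $Y_\mu(s)\sim2\alpha\sqrt s$ as $s\to\oo$, and that $Y_\mu(s)\to0$ as $s\downarrow s_\mu$.

For $\mu>0$ and $\xi=Y_\mu(s)/2\sqrt s$ we have $2\sqrt s=\mu/\Phi(\xi)$, so $\mu\dot Y_\mu=\Phi Q/P$. The function $P-\ros-\Phi Q/P$ vanishes at $\alpha$. By~\eqref{idQ}, its derivative is $-\Phi Q(Q-2\xi P)/P^2=-2\Phi^2Q/P^2$. Hence
\be\label{defect}
P(\xi)-\ros-\mu\dot Y_\mu(s)=\Theta(\xi):=\int_\xi^\alpha\frac{2\Phi^2Q}{P^2}\ \ge0.
\ee

\begin{prop}\label{p.width}
Let $(\rho,X)$ be a solution on $(0,T)$ and let $0<t_0<T$.
\begin{enumerate}[(a)]
\item If $\ros\le\rop$, then $\inf_{[t_0,T)}X>0$. If $\ros\ge\rom$, then $X\le X(t_0)+M(t_0)/\ros$ on $[t_0,T)$.
\item If $\ros>\rop$, then $T<+\oo$.
\item If $\ros<\rom$, there is $s_0>0$ such that $X(t)\le2\alpha(\rom)\sqrt{t+s_0}$ on $[t_0,T)$. Moreover, for each $r\in(\ros,\rom)$ there is $\mu$, independent of the solution, such that
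\be\label{lower}
X(t)\ge Y_\mu(s_\mu+t)\qquad\text{on }(0,T).
\ee
For the Signorini law,~\eqref{lower} also holds with $r=\rom$ and $\mu=\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Theorem~\ref{th.comp} from time $t_0$.

\step{(a)} Since $0\in\pF(\rom)\cap\pF(\rop)$, the constant pair $(\ros,L)$ is a subsolution if $\ros\le\rop$ and a supersolution if $\ros\ge\rom$. We conclude by (O1) and (O2).

\step{(b)} Fix $r\in(\rop,\ros)$, take $\kappa$ from~\eqref{kappa} and set $L=X(t_0)+M(t_0)/r$. Choose $c>0$ so small that $(\ros-\lambda c)e^{-cL}\ge r$ and $c\ros\le\kappa$. The travelling wave
\[
\tilde X(t)=L-c(t-t_0),\qquad\tilde\rho(x,t)=(\ros-\lambda c)\,e^{c(x-\tilde X(t))}
\]
satisfies~\eqref{P.a}--\eqref{P.c}, $\tilde\rho\ge r$ and $\px\tilde\rho(0,t)\le\kappa$. It is a supersolution, and by (O2) it lies above $(\rho,X)$ at time $t_0$. Hence $X\le\tilde X$ and $T\le t_0+L/c$.

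\step{(c)} For $r=\rom$ and $\mu=0$, the pair~\eqref{selfsim} is a supersolution. Indeed $\lambda\dot Y_0>0=P(\alpha)-\ros$, and at $x=0$ the density equals $\rom$ and has negative slope. With (O2) this gives the upper bound.

For $\mu\ge\lambda$, identity~\eqref{defect} gives $\lambda\dot Y_\mu\le P-\ros$ at the front. At $x=0$ the density equals $r$ and its slope is $-Q(0)/(2\sqrt s)\ge-Q(0)\Phi(0)/\mu$. By~\eqref{kappa}, the pair~\eqref{selfsim} is a subsolution if $r<\rom$ and $\mu$ is large. For the Signorini law it is a subsolution for $r=\rom$ and $\mu=\lambda$, because $\pF(\rom)\supset(-\oo,0]$. By (O1), its value at $s=s_\mu+\eps$ lies below $(\rho(t_0),X(t_0))$ for small $\eps$. Thus $X(t)\ge Y_\mu(s_\mu+\eps+t-t_0)$. Let $\eps\downarrow0$, then $t_0\downarrow0$.
\end{proof}

\section{Existence of solutions}\label{S3}

We first solve the problem for regular data. We then derive estimates which involve only the initial mass, and we pass to the limit. In this section $u(y,t):=\rho(yX(t),t)$ for $0\le y\le1$. Note that every solution satisfies $\dot X\ge-1/\ell$, since $\rho\ge0$.

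\subsection{Regular initial data}

\begin{prop}\label{p.gal}
Let $X^0>0$ and let $\rob,\rot$ be as in Theorem~\ref{th.1}(c). Let $\rho^0\in H^1(0,X^0)$ take its values in $[\rob,\rot]$, with $F(\rho^0(0))<\oo$. Then there is a solution on $(0,\ell X^0)$ with these data, and $\rob\le\rho\le\rot$. For $T<\ell X^0$, the norm of $u$ in $H^{2,1}((0,1)\times(0,T))$ is bounded in terms of the parameters and of upper bounds for $\rot$, $X^0$, $(\ell X^0-T)^{-1}$, $\|\rho^0\|_{H^1}$ and $F(\rho^0(0))$.
\end{prop}

\begin{proof}
By uniqueness, it suffices to work on $(0,T)$ for a fixed $T<\ell X^0$. Let $\pi(r):=\min(r_+,\rot)$, $\tilde h:=h\circ\pi$ and $\tilde H(r):=\int_{\ros}^r\tilde h\ge0$. We look for $u$, $X$ and $p(t)\in\pF(u(0,t))$ such that $\lambda\dot X=\pi(u(1,t))-\ros$ and, for all $v\in H^1(0,1)$,
\be\label{weakform}
X\int_0^1v\,\pt u+\frac1X\int_0^1\py u\,\py v+p\,v(0)+\tilde h(u(1,t))\,v(1)=\dot X\int_0^1y\,v\,\py u.
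\ee

\step{Step 1. Galerkin approximation.} Let $\mathcal V_n$ be spanned by $u^0:=\rho^0(X^0\,\cdot)$ and the polynomials of degree at most $n$. Let $F_n(r):=\min_s\{F(s)+n(r-s)^2/2\}$. Then $0\le F_n\le F$, the derivative $F_n'$ is Lipschitz continuous, and $F_n'(r)\in\pF(r-F_n'(r)/n)$.

We solve the equation for $X$ together with~\eqref{weakform} for $v\in\mathcal V_n$, with $u_n(t)\in\mathcal V_n$, $p_n=F_n'(u_n(0,t))$ and initial data $(u^0,X^0)$. This is a locally Lipschitz system of ordinary differential equations. The speed $\dot X_n$ is bounded and $X_n\ge X^0-T/\ell>0$. Set
\[
\mathcal H_n:=\frac{\|\py u_n\|_{L^2}^2}{2X_n}+F_n(u_n(0,t))+\tilde H(u_n(1,t)).
\]
The choice $v=\pt u_n$ gives
\[
X_n\|\pt u_n\|_{L^2}^2+\dot{\mathcal H}_n=\dot X_n\int_0^1y\,\py u_n\,\pt u_n-\frac{\dot X_n}{2X_n^2}\|\py u_n\|_{L^2}^2\le\frac{X_n}2\|\pt u_n\|_{L^2}^2+C\mathcal H_n.
\]
So $u_n$ exists on $[0,T]$ and is bounded in $H^1(0,T;L^2)\cap L^\oo(0,T;H^1)$. The choice $v=1$ then bounds $p_n$ in $L^2(0,T)$.

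\step{Step 2. Passage to the limit.} Along a subsequence, $u_n\to u$ uniformly and weakly in $H^1((0,1)\times(0,T))$, $X_n\to X$ in $C^1$, and $p_n\to p$ weakly in $L^2$. The limit satisfies~\eqref{weakform}. Since $u_n(0,\cdot)-p_n/n\to u(0,\cdot)$ in $L^2$, we can pass to the limit in the subgradient inequality by Fatou's lemma, and $p\in\pF(u(0,\cdot))$ almost everywhere. From~\eqref{weakform} we read $\py^2u=X^2\pt u-X\dot Xy\,\py u\in L^2$, which completes the $H^{2,1}$ bound. We also read that $\rho$ is caloric, with $\px\rho=p$ at $x=0$ and $\px\rho=-\tilde h(\rho)$ at $x=X$.

\step{Step 3. Removal of the truncation.} Where $\rho>\rot$, we have $\px\rho\ge0$ at $x=0$ by~\eqref{sign}, and $\px\rho\le0$ at $x=X$. The opposite signs hold where $\rho<\rob$. Lemma~\ref{l.mp}, applied to $\rho-\rot$ and to $\rob-\rho$, gives $\rob\le\rho\le\rot$. Hence $\pi(\rho)=\rho$ and~\eqref{P} holds.
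\end{proof}

\subsection{Uniform estimates}

\begin{lem}\label{l.smooth}
Let $T<\oo$. A solution on $(0,T)$ with data as in (H2) satisfies
\be\label{smoothing}
M(t)\le M^0+2\rom\sqrt{t/\pi},\qquad\rho(x,t)\le C/\sqrt t,
\ee
where $C$ depends only on the parameters and on upper bounds for $M^0$ and $T$.
\end{lem}

\begin{proof}
We may start from a time $s>0$ and let $s\downarrow0$ at the end. So we assume that the solution is regular up to $t=0$.

\step{Step 1. The mass.} The function $S(x,t):=\int_0^t(\pi\tau)^{-1/2}e^{-x^2/4\tau}\,d\tau$ is caloric for $x>0$, with $\pt S>0$, $\px S(0^+,t)=-1$ and $S(0,t)=2\sqrt{t/\pi}$. Let $V:=U-M^0-\rom S$. If $\pt V(0,t)>0$, then $\px\rho(0,t)<0$. By~\eqref{sign} this forces $\rho(0,t)\le\rom$, that is, $\px V(0,t)\ge0$. Since $V\le0$ at $t=0$ and at the front, Lemma~\ref{l.dyn} gives $V\le0$.

\step{Step 2. The density.} Let $\overline M:=M^0+2\rom\sqrt{T/\pi}$ and
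\[
Z:=t\rho^2+\tfrac12(\overline M-U)^2-\tfrac12\overline M^2-K,\qquad K:=T\rom^2+4T\ros^2+\lambda\overline M.
\]
Then $Z(0)\le0$, $\pt Z-\px^2Z=-2t(\px\rho)^2\le0$ and $\px Z=\rho\,(2t\,\px\rho+\overline M-U)$. Where $Z>0$ we have $t\rho^2>K$. At $x=0$ this gives $\rho>\rom$, hence $\px\rho\ge0$ and $\px Z\ge0$. At $x=X$ it gives $\rho>2\ros$, hence $2th(\rho)\ge t\rho^2/\lambda>\overline M$ and $\px Z\le0$. By Lemma~\ref{l.mp}, $Z\le0$.
\end{proof}

\subsection{Compactness and stability}

\begin{lem}\label{l.compact}
Let $(\rho_n,X_n)$ be solutions on $(0,T)$. Assume that $\rho_n$, $X_n$ and $1/X_n$ are bounded uniformly in $n$ on every compact time interval of $(0,T)$. Then a subsequence of $(u_n,X_n)$ converges locally uniformly on $[0,1]\times(0,T)$, and the limit defines a solution.
\end{lem}

\begin{proof}
Locally in time, the boundary terms at the front are bounded, so
\[
\frac12\frac d{dt}\int_0^{X_n}(\rho_n-\rom)^2+\int_0^{X_n}(\px\rho_n)^2+(\rho_n(0,t)-\rom)\,\px\rho_n(0,t)\le C.
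\]
By convexity, the third term is at least $F(\rho_n(0,t))$. Thus $e_n(t):=\|\rho_n(t)\|_{H^1(0,X_n)}^2+F(\rho_n(0,t))$ is bounded in $L^1_{\rm loc}(0,T)$.

Fix $t_0\in(0,T)$, and take $\delta>0$ so small that $[t_0-2\delta,t_0+2\delta]\subset(0,T)$ and $\ell X_n\ge4\delta$ on this interval. Choose $t_n\in(t_0-2\delta,t_0-\delta)$ with $e_n(t_n)\le C/\delta$. By Proposition~\ref{p.gal}, applied from time $t_n$, and by uniqueness, $u_n$ is bounded in $H^{2,1}((0,1)\times(t_0-\delta,t_0+\delta))$. We pass to the limit in~\eqref{weakform} as in Step~2 of that proposition, and we conclude by a diagonal argument.
\end{proof}

\begin{prop}\label{p.stab}
Let data $(\rho_n^0,X_n^0)$ converge weakly to $(\rho^0,X^0)$, all satisfying (H2), with $X^0>0$. Let $(\rho_n,X_n)$ be solutions on $(0,\ell X_n^0)$ with these data. Then there is a solution on $(0,\ell X^0)$ with data $(\rho^0,X^0)$, and $(u_n,X_n)\to(u,X)$ locally uniformly on $[0,1]\times(0,\ell X^0)$.
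\end{prop}

\begin{proof}
By~\eqref{smoothing} and~\eqref{P.c}, we have $X_n^0-t/\ell\le X_n(t)\le X_n^0+C\sqrt t$. So Lemma~\ref{l.compact} yields a subsequence converging to a solution $(\rho,X)$, and $X(t)\to X^0$ as $t\downarrow0$. For $\vhi\in C^2(\R_+)$ with $\vhi(0)=0$, formulas~\eqref{testphi} and~\eqref{smoothing} give $|\int\rho_n(t)\vhi-\int\vhi\,d\rho_n^0|\le C_\vhi\sqrt t$. This estimate passes to the limit in $n$, and so does the mass bound in~\eqref{smoothing}.

Consequently, any weak limit point of $\rho(t)$ as $t\downarrow0$ coincides with $\rho^0$ on $(0,\oo)$ and has mass at most $M^0$. It is therefore equal to $\rho^0$. By uniqueness, the whole sequence converges.
\end{proof}

\subsection{Proof of Theorem~\ref{th.1}}~

\step{Step 1. The case $X^0>0$.} The measure $\rho^0$ is a weak limit of smooth nonnegative functions $\rho_n^0$ on $[0,X^0]$ with $\rho_n^0(0)\in[\rom,\rop]$. In the situation of~(c), the interval $[\rob,\rot]$ meets $[\rom,\rop]$, so we may also require $\rob\le\rho_n^0\le\rot$. Propositions~\ref{p.gal} and~\ref{p.stab} give a solution on $(0,\ell X^0)$ which satisfies~(c).

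By uniqueness there is a maximal solution, defined on some interval $(0,\oT)$. Restarting the construction at time $t$, we see that
\be\label{lifespan}
\oT\ge t+\ell X(t)\qquad\text{for }0<t<\oT,
\ee
and that~(c) holds up to $\oT$. If $\oT<\oo$, then $X(t)\to0$ by~\eqref{lifespan}, and Proposition~\ref{p.width}(a) forces $\ros>\rop$. The converse is Proposition~\ref{p.width}(b). This proves~(a).

Point~(b) is Proposition~\ref{p.reg}, and~(e) follows from Proposition~\ref{p.weak} and uniqueness. For~(d), let $T^*\le\min(\oT,\liminf\oT_n)$ be the largest time such that the convergence holds on $(0,T^*)$. By Proposition~\ref{p.stab}, $T^*>0$ and $T^*\ge t+\ell X(t)$ for $t<T^*$. As $X>0$ on $(0,\oT)$, this implies $T^*=\oT$.

\step{Step 2. The case $X^0=0$.} Here $\rho^0=0$. If $\ros\ge\rom$, letting $t_0\downarrow0$ in Proposition~\ref{p.width}(a) would give $X\le0$. So there is no solution.

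Let $\ros<\rom$, and let $(\rho_n,X_n)$ be the global solution with data $(\ros,1/n)$. By~(c) and~\eqref{lower},
\[
\ros\le\rho_n\le\rom,\qquad0<Y_\mu(s_\mu+t)\le X_n(t)\le\frac1n+\frac{\rom-\ros}\lambda\,t.
\]
Lemma~\ref{l.compact} gives a solution on $(0,\oo)$. It has initial data $(0,0)$ and satisfies~(a), (b) and~(c).

Finally, let $(\rho_1,X_1)$ and $(\rho_2,X_2)$ be two solutions with these data, and let $\eps>0$ be small. By (O1), we have $(\rho_1,X_1)(\delta)\preceq(\rho_2,X_2)(\delta+\eps)$ for all small $\delta$. Theorem~\ref{th.comp} gives $(\rho_1,X_1)(t)\preceq(\rho_2,X_2)(t+\eps)$. We let $\eps\downarrow0$ and exchange the two solutions to obtain uniqueness.\qed

\section{Asymptotic behaviour of the solutions}\label{S4}

We now prove Theorems~\ref{th.2} and~\ref{th.3}, one regime at a time. Fix $t_0\in(0,\oT)$. By Theorem~\ref{th.1}(b),(c), there are constants such that $0<m\le\rho\le m'$ in $D_{t_0,\oT}$. From now on, constants may depend on the solution.

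\subsection{Extinction in finite time}

\begin{lem}\label{l.grad}
There is $C_0>0$ such that $|\px\rho|\le C_0$ in $D_{t_0,\oT}$.
\end{lem}

\begin{proof}
Let $C_0$ bound $|\px\rho(t_0)|$ and $\max_{[m,m']}|h|$. Suppose that the maximum $p$ of $\px\rho$ on the closure of some $D_{t_0,t_1}$ exceeds $C_0$. Since $\px\rho$ is caloric, this maximum is attained on $x=0$. Let $t_2>t_0$ be the first time at which $\px\rho(0,t_2)=p$. For $t_0\le t<t_2$ we have $\px\rho(0,t)<p$, so $\rho(0,t)\le\rho(0,t_2)$ by monotonicity of $\pF$.

The caloric function $Z:=\rho(0,t_2)+px-\rho$ is then nonnegative in $D_{t_0,t_2}$. It is positive at time $t_0$ for $x>0$, and $Z=\px Z=0$ at $(0,t_2)$. This contradicts Hopf's lemma. The lower bound is proved in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.2}(a)]
Let $p(t):=\px\rho(0,t)$ and $r(t):=M(t)/X(t)$. By Lemma~\ref{l.grad}, $|\rho-r|\le C_0X$ on $[0,X]$. Hence
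\be\label{ode}
X\dot r=-p-r\dot X=-p-h(r)+O(X).
\ee

\step{Step 1. The mean density converges.} Suppose that the interval $I:=(\liminf r,\limsup r)$ is not empty, the limits being taken as $t\uparrow\oT$. Let $s\in I$. Then $\rho(0,\cdot)$ takes the value $s$, so there is some $q\in\pF(s)$.

The functions $r^\pm:=r\pm2C_0X$ satisfy $r^-<\rho(0,\cdot)<r^+$ and $X\dot r^\pm=-p-h(r^\pm)+O(X)$. Assume that $q+h(s)<0$. Whenever $r^+(t)=s$ we have $p(t)\le q$, so $\dot r^+(t)>0$ if $t$ is close to $\oT$. Then $r^+$ cannot cross the level $s$ downwards near $\oT$, which contradicts $s\in I$. Using $r^-$, we exclude $q+h(s)>0$ in the same way.

Thus $\pF(s)=\{-h(s)\}$ for all $s\in I$. By~\eqref{ode}, $\dot r$ is bounded as long as $r$ stays in a fixed compact subinterval of $I$ and $t$ is close to $\oT$. But $r$ crosses such a subinterval in arbitrarily short times, a contradiction. So $r(t)$ has a limit $r_*\ge m$, and $\rho(t)\to r_*$ uniformly.

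\step{Step 2. The limit.} Suppose that $-h(r_*)\notin\pF(r_*)$. The graph of $\pF$ is closed, so $|p+h(r_*)|\ge c$ near $\oT$. By~\eqref{ode} and~\eqref{lifespan}, the continuous function $\dot r$ satisfies $|\dot r|\ge c/(\oT-t)$ near $\oT$. This is impossible, since $r$ is bounded.

Hence $-h(r_*)\in\pF(r_*)$. By~\eqref{sign}, this excludes $r_*\ge\ros$ and $0<r_*<\rop$. Finally $\dot X\to(r_*-\ros)/\lambda$ and $X\to0$, which gives the equivalent of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.3}(a)]
We have $E(t)\to E^0$ as $t\downarrow0$ and $E(t)\to0$ as $t\uparrow\oT$. The bounds on $\oT$ follow from~\eqref{dotE} and $\rom\le\rho(0,t)\le\rop$.

Here $r_*=\rop$. So there are $c>0$ and $t_1\ge\max(t_0,\oT-\ell^2)$ such that $\px\rho=-h(\rho)\ge c$ at the front for $t\ge t_1$. Let $\eps:=c\ell/2$ and
\[
b(x,t):=a(t)+\frac{\eps x^2}{\oT-t},\qquad a(t):=-\eps+\eps\log\frac{\oT-t_1}{\oT-t}.
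\]
Using $X\le(\oT-t)/\ell$ and $\oT-t\le\ell^2$, we check that $b(t_1)\le0$, that $\pt b\le\px^2b$, and that $\px b\le c$ at the front. Let $t_2<\oT$ be defined by $a(t_2)=\rop$. If $t\le t_2$ and $b(0,t)>\rho(0,t)$, then $\px\rho(0,t)\le0=\px b(0,t)$ by~\eqref{sign}. Lemma~\ref{l.mp}, applied to $b-\rho$, gives $\rho(t_2)\ge\rop$.

By Theorem~\ref{th.1}(c), $\rho\ge\rop$ for $t\ge t_2$, and so $\rho(0,t)=\rop$. Then $E(t)=(\ros-\rop)(\oT-t)$ by~\eqref{dotE}, while $E=\lambda X+\rop X^2/2+O(X^3)$ by Lemma~\ref{l.grad}.
\end{proof}

\subsection{Convergence to an equilibrium}

\begin{proof}[Proof of Theorems~\ref{th.2}(b) and~\ref{th.3}(b)]
By Proposition~\ref{p.width}(a), $0<L_-\le X\le L_+$ for $t\ge t_0$. Let $z:=\rho-\ros$, and write $\mathcal R[B]$ for the value of $\px B+\rho B/\lambda$ at the front. Then $\mathcal R[z]=0$, and $z\,\px z\ge0$ at $x=0$ by~\eqref{sign}. Lemma~\ref{l.mp}, applied to $\pm z-CB$, yields the following principle. If, for $t\ge t_1$, a function $B$ is caloric and positive on $[0,X]$, with $\px B(0,t)=0$ and $\mathcal R[B]\ge0$, then $|z|\le CB$ for $t\ge t_1$.

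\step{Step 1. A first rate.} Take $B=e^{-k_0^2t}\cos(k_0x)$, where $0<k_0L_+<\pi/2$ and $k_0\tan(k_0L_+)\le m/\lambda$. We get $|z|+|\dot X|\le Ce^{-k_0^2t}$. So $X$ converges to some $X_\oo\ge L_-$, at the same rate.

\step{Step 2. The rate $k^2$.} Choose $k_1>k$ with $k_1^2<k^2+k_0^2$ and $k_1X_\oo<\pi/2$, and let
\[
B^\pm:=e^{-k^2t}\cos(kx)\pm e^{-k_1^2t}\cos(k_1x).
\]
By Step~1 and the definition of $k$, we have $\mathcal R[\cos(kx)]=O(e^{-k_0^2t})$, whereas $\mathcal R[\cos(k_1x)]$ has a negative limit. Hence, for large $t$, the functions $B^\pm$ are positive and $\mathcal R[B^+]\le0\le\mathcal R[B^-]$. The principle gives $|z|\le CB^-$, and~\eqref{rate} follows by integrating~\eqref{P.c}.

\step{Step 3. Optimality.} Assume that $\ros<\rop$ and take for $\rho^0$ a constant larger than $\ros$. Then $z\ge0$, and $z>0$ in the interior. Hopf's lemma excludes a zero of $z$ at the front, where we would have $\px z=0$. It also excludes a zero at $x=0$, where we would have $\px z\le0$. For large $t$ we have $\rho(0,t)<\rop$, so $\px z(0,t)\le0$. Lemma~\ref{l.mp}, applied to $cB^+-z$ with $c$ small, gives $z\ge cB^+$. So both terms of~\eqref{rate} are of exact order $e^{-k^2t}$. If $\rom<\ros=\rop$, take for $\rho^0$ a constant smaller than $\ros$ and argue on $-z$.

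\step{Step 4. The Dirichlet case.} Under the assumptions of Theorem~\ref{th.3}(b), $E$ is constant by~\eqref{dotE}, which determines $X_\oo$. Now $z(0,t)=0$ and $\pi/2<kX_\oo<\pi$. We repeat Steps~2 and~3 with sines instead of cosines and with $k_1X_\oo<\pi$. No condition on the slope at $x=0$ is needed, since $z$ and $B^\pm$ vanish there. For the initial ordering, note that at a fixed large time $cx\le B^\pm\le Cx$ and $|z|\le Cx$. In the situation of Step~3, we also have $z\ge cx$ by Hopf's lemma.
\end{proof}

\subsection{Parabolic growth}

In the rest of the paper $\ros<\rom$. We set
\be\label{rhobarG}
\bar\rho(x,t):=P\Big(\frac x{2\sqrt t}\Big),\qquad z:=\rho-\bar\rho,\qquad G(x,t):=t^{-1/2}e^{-x^2/4t}.
\ee
These three functions are caloric, and $-C/\sqrt t\le\px\bar\rho<0$.

\begin{proof}[Proof of Theorem~\ref{th.2}(c)]
By Proposition~\ref{p.width}(c), the limit points of $X(t)/2\sqrt t$ lie in $[\alpha(r),\alpha(\rom)]$ for every $r\in(\ros,\rom)$. So $X\sim2\alpha\sqrt t$, and $\bar\rho(X(t),t)\to\ros$.

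Fix $\eps>0$. For $t_1$ large, consider $Z:=\pm z-\eps-C_1\sqrt{t_1}\,G$ on $t\ge t_1$. We can choose $C_1$ independent of $t_1$ so that $Z(t_1)\le0$. Moreover $\px Z=\pm\px\rho+O(t_1^{-1/2})$, uniformly for $t\ge t_1$. Let us check the hypotheses of Lemma~\ref{l.mp} for $t_1$ large.

At the front, $Z>0$ implies $\pm(\rho-\ros)>\eps/2$. Then $\pm\px\rho\le-m\eps/(2\lambda)$, and $\px Z\le0$. At $x=0$ and with the sign $+$, $Z>0$ implies $\rho>\rom$, so $\px Z=\px\rho-\px\bar\rho\ge0$. With the sign $-$, it implies $\rho<\rom-\eps$. Then $\px\rho\le-\kappa$, where $\kappa$ is given by~\eqref{kappa} for $r=\rom-\eps$, and again $\px Z\ge0$. Hence $Z\le0$, and $\limsup_{t\to\oo}\max|z(t)|\le\eps$.
\end{proof}

\subsection{The linear--parabolic law}

\begin{proof}[Proof of Theorem~\ref{th.3}(c)]
Let $Y:=Y_\lambda$ and write $Y(s)=2\sqrt s\,(\alpha-\delta)$. The equation $\Phi(\alpha-\delta)=\lambda/2\sqrt s$ reads $\delta+\alpha\delta^2+O(\delta^3)=\ell/2\sqrt s$. Therefore
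\be\label{expY}
\delta=\frac\ell{2\sqrt s}+O(s^{-1}),\qquad Y(s)=2\alpha\sqrt s-\ell+\frac{\alpha\ell^2}{2\sqrt s}+O(s^{-1}),\qquad\Theta(\alpha-\delta)=O(s^{-3/2}).
\ee
By Proposition~\ref{p.width}(c),
\be\label{crude}
-\ell-o(1)\le X(t)-2\alpha\sqrt t\le o(1).
\ee

\step{Step 1. A first bound on $z$.} At the front, $h(\rho)-h(\bar\rho)=qz$ with $q:=(\rho+\bar\rho-\ros)/\lambda$, and $q\ge m/(2\lambda)$ for large $t$. So
\be\label{robin}
\px z+qz=-\sigma(t),\qquad\sigma(t):=\big(\px\bar\rho+h(\bar\rho)\big)(X(t),t).
\ee
By~\eqref{crude}, $\sigma=O(t^{-1/2})$, whereas $\px G+qG\ge ct^{-1/2}$ at the front for large $t$. At $x=0$, if $z>0$ then $\px\rho\ge0$, and so
\be\label{flux}
\px z(0,t)\ge\frac{Q(0)}{2\sqrt t}\qquad\text{whenever }z(0,t)>0.
\ee
Lemma~\ref{l.mp}, applied to $z-C_1G$ with $C_1$ large, gives $z\le C_1t^{-1/2}$ for large $t$.

\step{Step 2. The constraint is eventually active.} Let $R:=8C_1/Q(0)$, let $t_2$ be large and set $\kappa:=Q(0)/(2\sqrt{t_2})$. On the rectangle $[0,R]\times[t_2-R^2/2,t_2]$, the function
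\[
b(x,t):=\kappa\Big(x-\frac{x^2}{2R}+\frac{t_2-t}R\Big)
\]
is caloric and nonnegative, with $\px b(0,t)=\kappa$. On the bottom and on the right side, $b\ge\kappa R/2=2C_1/\sqrt{t_2}\ge z$. By~\eqref{flux}, Lemma~\ref{l.mp} applies to $z-b$ and gives $z(0,t_2)\le b(0,t_2)=0$.

So $\rho(0,t)=\rom$ for all large $t$. By~\eqref{dotE}, we then have
\be\label{Einfty}
E(t)=(\rom-\ros)\,t+E_\oo,\qquad E_\oo:=E^0+\int_0^\oo(\rho(0,\tau)-\rom)\,d\tau.
\ee

\step{Step 3. The second primitive.} Define
\[
A(x,t):=\int_x^{X(t)}\big(U(y,t)+\lambda\big)\,dy,\qquad\tilde A(x,s):=\int_x^{Y(s)}W(y,s)\,dy.
\]
Using~\eqref{eqU} and~\eqref{P.c} for $A$, and~\eqref{defect} for $\tilde A$, we find
\[
\pt A-\px^2A=-\ros,\qquad A(0,t)=E(t),\qquad\partial_s\tilde A-\px^2\tilde A=-\ros-\Theta(\alpha-\delta).
\]
Integrating~\eqref{idQ} over $(0,\alpha)$ gives $4\int_0^\alpha\Phi=\rom-\ros$. With~\eqref{expY}, we get
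\[
\tilde A(0,s)=4s\int_0^{\alpha-\delta}\Phi=(\rom-\ros)\,s-\frac{\ros\ell^2}2+O(s^{-1/2}).
\]
Let $t_\oo:=(E_\oo+\ros\ell^2/2)/(\rom-\ros)$ and $\omega(x,t):=A(x,t)-\tilde A(x,t+t_\oo)$. By~\eqref{Einfty} and~\eqref{expY},
\be\label{omega}
\omega(0,t)=O(t^{-1/2}),\qquad\pt\omega-\px^2\omega=O(t^{-3/2}).
\ee

Let $d(t):=X(t)-Y(t+t_\oo)$. By~\eqref{expY} and~\eqref{crude}, $-o(1)\le d\le\ell+o(1)$. Between $Y$ and $X$ we have $\px W=-\ros+o(1)$, and $W=\lambda$ at $Y$. At the front we thus obtain
\[
\omega=\int_Y^XW\,dy=d\,\Big(\lambda-\frac{\ros d}2+o(1)\Big),\qquad\px\omega=W(X,t+t_\oo)-\lambda=-d\,(\ros+o(1)).
\]
Consequently, for large $t$ and at the front,
\be\label{omegafront}
|\omega|\ge\frac\lambda3|d|,\qquad\px\omega+\tilde q\,\omega=0\quad\text{for some }\tilde q(t)\ge\frac1{2\ell}.
\ee

\step{Step 4. A barrier for $\omega$.} With $\xi=x/2\sqrt t$ and a constant $\beta>0$, let
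\[
B(x,t):=t^{-1/2}\big(e^{2\alpha^2-\xi^2}-e^{\xi^2}\big)+\frac\beta t.
\]
This function is decreasing in $x$, and
\[
\pt B-\px^2B=t^{-3/2}(1+2\xi^2)e^{\xi^2}-\beta t^{-2},\qquad B(0,t)\ge(e^{2\alpha^2}-1)\,t^{-1/2}.
\]
At the front, $\xi=\alpha+O(t^{-1/2})$ by~\eqref{crude}. So $B=(\beta+O(1))/t$ and $\px B=O(1/t)$ there, with constants independent of $\beta$. We fix $\beta$ large, and then $t_1$ large. For $t\ge t_1$ we then have $B>0$ on $[0,X]$, $\pt B-\px^2B\ge t^{-3/2}/2$, and $\px B+B/(2\ell)\ge0$ at the front.

By~\eqref{omega} and~\eqref{omegafront}, Lemma~\ref{l.mp} applies to $\pm\omega-CB$ for $C$ large. It gives $|\omega|\le CB$, and in particular $d=O(1/t)$. By~\eqref{expY},
\[
(X(t)+\ell)^2=4\alpha^2(t+t_\oo)+2\alpha^2\ell^2+O(t^{-1/2}).
\]
This is the first part of~\eqref{DG}, because $t_\oo+\ell^2/2=t_*$.

\step{Step 5. The profile.} We now know that $X=2\alpha\sqrt t-\ell+O(t^{-1/2})$. At the front, this gives
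\[
\bar\rho=\ros+\frac{\alpha\lambda}{\sqrt t}+O(t^{-1}),\qquad\px\bar\rho=-\frac{\alpha\ros}{\sqrt t}+O(t^{-1}).
\]
The leading terms cancel in~\eqref{robin}, and $\sigma=O(1/t)$. The caloric function $\Gamma:=xG/t$ satisfies $\px\Gamma+q\Gamma\ge c/t$ at the front for large $t$. Moreover $z(0,t)=0$ for large $t$, so $|z(t_1)|\le C\Gamma(t_1)$ at a fixed large time $t_1$. Lemma~\ref{l.mp}, applied to $\pm z-C\Gamma$, gives $|z|\le C\Gamma\le C/t$.
\end{proof}

\begin{Remark}\label{r.opt}
In Theorem~\ref{th.1}(b), $\pt\rho$ need not be continuous up to $x=0$. Consider the Signorini law with $\ros<\rom<\rop$, and let $\rho^0$ be a constant in $(\rom,\rop)$. Then $\ros\le\rho<\rop$. By Theorem~\ref{th.3}(c), there is a first time $t_1>0$ at which $\rho(0,t_1)=\rom$. Up to that time $\px\rho(0,t)=0$, so $\rho$ is smooth near $x=0$ by reflection.

At the front $\px\rho\le0$, with strict inequality for small $t$. Hence $\int(\px\rho)_+^2$ is nonincreasing on $(0,t_1)$, and it tends to $0$ as $t\downarrow0$ by Proposition~\ref{p.gal}. It follows that $\px\rho\le0$, and then that $\px\rho<0$ in the interior. Hopf's lemma gives $\pt\rho(0,t_1^-)=\px^2\rho(0,t_1)<0$. Since $\rho(0,t)\ge\rom$ for $t>t_1$, the function $\rho(0,\cdot)$ is not differentiable at $t_1$.
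\end{Remark}

\end{document}
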